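\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{lem}{Lemma}
\newcommand{\N}{\mathbb N}

\title[Linear recurrence and $S$-adic representations]{A short proof of Durand's $S$-adic characterization of linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand proved that a subshift is linearly recurrent if and only if it is a primitive and proper $S$-adic subshift. We give a short proof from the definitions. A first-occurrence argument shows that the return morphisms are positive, however short the return words are. Positivity then bounds the alphabets, so return words need not be counted, and aperiodicity is not assumed. For the converse, we show directly that every factor starts in every piece of comparable size.
\end{abstract}

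\maketitle

\section{The theorem}

Alphabets are finite and intervals consist of integers. We write $x[i,j)=x_i\cdots x_{j-1}$, and say that a word $u$ \emph{starts at} $i$ if $x[i,i+|u|)=u$.

Let $K\ge1$ be an integer. A one-sided or two-sided sequence is \emph{$K$-recurrent} if each of its nonempty factors $u$ starts in every interval of $K|u|$ positions. A subshift is \emph{linearly recurrent} if it is minimal and contains a $K$-recurrent sequence for some $K$. This is the usual condition that return words to $u$ have length at most $K|u|$. We write $\Omega(y)$ for the subshift of two-sided sequences all of whose factors are factors of $y$.

A morphism $\sigma\colon B\to C^+$ is \emph{positive} if every image $\sigma(b)$ contains every letter of $C$. It is \emph{left proper} if the images have a common first letter, and \emph{proper} if they also have a common last letter. Put $\|\sigma\|=\max_b|\sigma(b)|$.

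Given morphisms $\sigma_n\colon A_{n+1}\to A_n^+$ for $n\ge0$, put $\tau_n=\sigma_0\cdots\sigma_{n-1}$, with $\tau_0$ the identity. A subshift is \emph{primitive and proper $S$-adic} if it equals $\Omega(y)$, where
\begin{itemize}
\item $y=\lim_n\tau_n(aaa\cdots)$ for some letter $a$;
\item the $\sigma_n$ belong to a finite set $S$ of proper morphisms;
\item for some $s\ge1$, all the products $\sigma_n\cdots\sigma_{n+s-1}$ are positive.
\end{itemize}

\begin{thm}[{Durand \cite[Proposition 1.1]{D03}}]
A subshift is linearly recurrent if and only if it is a primitive and proper $S$-adic subshift.
\end{thm}

We prove the two directions in the following explicit form.

\begin{propA}
Let $x$ be a two-sided $K$-recurrent sequence, and let $D=4K^2(K+1)^2$. Then $x_0x_1\cdots=\lim_n\tau_n(aaa\cdots)$ for a letter $a$ and positive, proper morphisms $\sigma_n$ with $\|\sigma_n\|\le D$, whose alphabets all lie in one set of $D$ letters.
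\end{propA}

\begin{propB}
Let $y=\lim_n\tau_n(aaa\cdots)$, where the $\sigma_n$ are positive and left proper, and $\|\sigma_n\|\le D$ for an integer $D$. Then $y$ is $2D^4$-recurrent.
\end{propB}

\section{The known proof, and what is new}

The simplest earlier proof that I know is Durand's \cite{D03}, which corrects \cite{D00}. The survey \cite{BD} refers to it for the proof. The companion characterization by Bratteli diagrams is treated in \cite{DP}.

To construct the morphisms, Durand sets the periodic case aside and uses two-sided return words at geometrically growing scales. He imports several facts about them (\cite{DHS} and \cite[Propositions 4 and 5]{D00}). They form a code. In the aperiodic case, return words to $u$ have length at least $|u|/K$, and there are at most $K(K+1)^2$ of them. Positivity is obtained by making each return word so long that it must contain all those of the previous level. For the converse, he uses a uniform recurrence lemma and a length comparison lemma \cite[Lemmas 7 and 8]{D00}. He then reduces the problem to the gaps between two-letter words in all the desubstituted sequences \cite[Lemma 3.1]{D03}, and finally bounds those gaps.

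We keep Durand's idea of cutting a sequence at the occurrences of its central words. Something of the kind is unavoidable, since in a proper representation all the junctions of a given level are surrounded by the same word. What is new is the proof that the construction works, and the proof of the converse.

\begin{enumerate}
\item \emph{Positivity needs no lower bound on return times.} Between two occurrences of a long word, however close they are, every short factor starts.
\item \emph{The theory of return words is not needed.} Positivity gives $\#A_n\le\|\sigma_n\|$, which replaces the count of return words. The code property and power-freeness are never used, and one construction covers periodic and aperiodic sequences.
\item \emph{The converse is a single step.} It needs no preliminary proof of uniform recurrence and no analysis of two-letter words.
\end{enumerate}
As a by-product, the bound $K^4(K+1)$ on the lengths of the images in \cite{D03} is replaced by one of order $K^4$.

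Some ingredients are classical. Both parts of the Lemma below are elementary observations about periods. Part (b) is the familiar repulsion property of linear recurrence; compare \cite[Theorem 24]{DHS} and \cite[Lemma 2.4]{So}. Our use of properness in Proposition B is a form of Kellendonk's ``forcing the border'' \cite{Ke}. That left properness can stand in for properness is known by a conjugation argument \cite{DL}. No result from these papers is used below.

\section{Proof of Proposition A}

Let $x$ be two-sided and $K$-recurrent.

\begin{lem}
Suppose that the same word of length $L$ starts at $i$ and at $i+p$, where $p\ge1$.
\begin{enumerate}
\item[(a)] Every nonempty factor $u$ of $x$ with $(K+1)|u|\le L$ starts in $[i,i+p)$.
\item[(b)] If $K(p+1)\le L$, then $x$ has period $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $x_t=x_{t+p}$ for $t\in[i,i+L)$.

(a) Let $k\ge i$ be the first position where $u$ starts. Then $k<i+K|u|$, so $k+|u|\le i+L$. If $k\ge i+p$, then $u$ also starts at $k-p\ge i$, a contradiction.

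(b) Every factor of length $p+1$ starts in $[i,i+L)$, so its first and last letters are equal.
\end{proof}

\subsection*{The construction}
Put $Q=2(K+1)^2$ and $r_n=Q^n-1$. Call an integer $i$ an \emph{$n$-cut} if
\[
x[i-r_n,\,i+r_n)=x[-r_n,\,r_n).
\]
Every integer is a $0$-cut, every $(n+1)$-cut is an $n$-cut, and $0$ is an $n$-cut for all $n$. The $n$-cuts divide $\mathbb Z$ into intervals $[i,j)$, called \emph{$n$-blocks}, of length at most $2KQ^n$.

The \emph{name} of the $n$-block $[i,j)$ is the word $x[i-r_n,\,j+r_n)$. Let $A_n$ be the set of these names. In particular, $A_0$ is the set of letters of $x$. A name is shorter than $2(K+1)Q^n$, so
\begin{equation}\label{short}
(K+1)|w|\le r_{n+1}\qquad(w\in A_n).
\end{equation}
The name of $[i,j)$ determines which of $i,\dots,j$ are $n$-cuts. Hence
\begin{equation}\label{local}
\text{if $w\in A_n$ starts at $t$, then an $n$-block named $w$ begins at $t+r_n$.}
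\end{equation}

For $v\in A_{n+1}$, choose an $(n+1)$-block named $v$. Let $\sigma_n(v)\in A_n^+$ list, in order, the names of the $n$-blocks that compose it. By induction on $n$, the morphism $\tau_n$ sends the name of an $n$-block $[i,j)$ to $x[i,j)$.

\subsection*{The morphisms are proper}
Let $a_n$ and $b_n$ be the names of the $n$-blocks just after and just before the cut $0$. By \eqref{short}, both are read inside $[-r_{n+1},r_{n+1})$, so they reappear in the same positions around every $(n+1)$-cut. By \eqref{local}, every image of $\sigma_n$ begins with $a_n$ and ends with $b_n$.

\subsection*{They are positive}
Let $[i,j)$ be an $(n+1)$-block and let $w\in A_n$. The word $x[-r_n,r_{n+1})$ starts at both $i-r_n$ and $j-r_n$. By \eqref{short} and part (a) of the Lemma, $w$ starts in $[i-r_n,\,j-r_n)$. By \eqref{local}, one of the $n$-blocks composing $[i,j)$ is named $w$.

\subsection*{They are bounded}
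Suppose that an $(n+1)$-block $[i,j)$ consists of more than one $n$-block, and let $p$ be the length of any of these. Then $p$ is not a period of $x$, for otherwise $i+p$ would be an $(n+1)$-cut strictly between $i$ and $j$. Part (b) of the Lemma, applied to the word $x[-r_n,r_n)$, gives $2r_n<K(p+1)\le2Kp$. Thus $Kp\ge Q^n$, and
\[
\|\sigma_n\|\le\frac{2KQ^{n+1}}{Q^n/K}=2K^2Q=D.
\]
By positivity, $\#A_n\le D$ as well. Fix a set of $D$ letters containing $A_0$. For $n\ge1$, identify $A_n$ with a subset of it in such a way that $a_n$ becomes the letter $a=a_0=x_0$.

\subsection*{They generate $x_0x_1\cdots$}
We have $\tau_n(a)=x[0,q)$, where $q$ is the first positive $n$-cut. Since $x_{t+q}=x_t$ for $0\le t<r_n$, the sequence $\tau_n(aaa\cdots)$ agrees with $x$ on $[0,r_n)$. As $r_n\to\infty$, this proves Proposition A. \qed

\section{Proof of Proposition B}

For every $n$, the sequence $y$ is a concatenation of words $\tau_n(b)$ with $b\in A_n$. Indeed, the set $\tau_n(A_n^{\N})$ is compact and contains $\tau_m(aaa\cdots)$ for all $m>n$. Put $M_n=\|\tau_n\|$. Then $M_0=1$, and positivity and the bound $D$ give
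\begin{equation}\label{length}
M_n\le|\tau_{n+1}(c)|\le DM_n\qquad(c\in A_{n+1}).
\end{equation}

Let $u$ be a nonempty factor of $y$. Suppose first that $M_n\ge|u|$ for some $n$, and take the least such $n$. Then $M_n\le D|u|$. Cut $y$ into \emph{large pieces} $\tau_{n+3}(c)$, and cut these, according to $\sigma_{n+2}$, into \emph{small pieces} $\tau_{n+2}(b)$.

All small pieces begin with the same word $P=\tau_{n+1}(l)$, where $l$ is the first letter of the images of $\sigma_{n+1}$. So every small piece is followed by $P$, and $|P|\ge|u|$ by \eqref{length}. The word $u$ starts in some small piece $\tau_{n+2}(b)$, and this occurrence lies inside $\tau_{n+2}(b)P$. Hence $u$ starts in every small piece with the same letter $b$. By positivity of $\sigma_{n+2}$, it starts in every large piece. Every interval of $2M_{n+3}$ positions contains a whole large piece, and $2M_{n+3}\le2D^4|u|$, as required.

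Suppose instead that $M_n<|u|$ for all $n$. Then some $A_n$ has only one letter, since otherwise positivity would make $\min_b|\tau_n(b)|$ at least double at each step. So $y$ has period $M_n<|u|$, and $u$ starts in every interval of $|u|$ positions. \qed

\section{Proof of the Theorem}

Let $X$ be linearly recurrent, and let $x\in X$ be $K$-recurrent. The sequences $x$ and $x_0x_1\cdots$ have the same factors, so $X=\Omega(x_0x_1\cdots)$ by minimality. On subsets of a fixed alphabet there are only finitely many morphisms with $\|\sigma\|\le D$. Proposition A therefore gives a primitive and proper $S$-adic representation of $X$, with $s=1$.

Conversely, let $X=\Omega(y)$ be primitive and proper $S$-adic. Compose the morphisms in consecutive groups of $s$. The limit $y$ is unchanged, and the new morphisms are positive, proper and finite in number. By Proposition B, $y$ is $K$-recurrent for some $K$. The set $X$ is nonempty by compactness. Let $z\in X$ and let $u$ be a nonempty factor of $y$. Every factor of $z$ of length $(K+1)|u|$ is a factor of $y$, so $u$ starts in its first $K|u|$ positions. Thus every $z\in X$ has the same factors as $y$ and is $K$-recurrent. Hence $X$ is minimal and linearly recurrent. \qed

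\subsection*{A note on conventions}
Our definitions are those of \cite{D03}. The product printed there in the definition of primitivity has its first index shifted by one. We use the indexing of \cite[Lemma 7]{D00}, which is also the one used in the proof in \cite{D03}.

The earlier paper \cite{D00} asks in addition that $\sigma_n(a)$ begin with $a$ and that $|\tau_n(a)|\to\infty$. The theorem holds under that convention too. Our construction always has the first property. It has the second if every $A_n$ has at least two letters, by the doubling noted above. If instead $A_n=\{a\}$ for some $n$, replace $\sigma_m$ by $a\mapsto aa$ for all $m\ge n$. This does not change the limit.

\end{document}
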